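# The vanishing vertical viscosity limit for compressible flow in a half-space, uniformly in time, with free-slip or no-slip walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D compressible Navier–Stokes equations with vertical viscosity $\varepsilon$ in a half-space, near a constant state. For a free-slip wall, smallness in a space containing $H^4$ gives global bounds uniform in $\varepsilon$, a unique limit flow, and convergence uniformly on $[0,\infty)\times\mathbb R^3_+$. A low-frequency assumption gives the optimal time-uniform $L^2$ rate. For a no-slip wall, where a boundary layer of order one forms, we prove global existence and time-uniform convergence at the sharp rate $\varepsilon^{1/4}$.

## 1. Results

Let $\Omega=\mathbb R^2\times(0,\infty)$, $\varepsilon\in[0,1]$ and $\Lambda=(-\Delta_h)^{1/2}$. A prime always means $\partial_3$. A dot denotes the derivative of a function of one variable. Consider
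$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla P(\rho)=L_\varepsilon u:=\Delta_hu+\varepsilon u''+\nabla\operatorname{div}u,\tag{1}$$
where $P$ is smooth and normalized by $\dot P(1)=1$. On the wall $\partial\Omega$ we impose either
$$\text{(S)}\quad u_3=0,\ \ \varepsilon u_h'=0,\qquad\text{or}\qquad\text{(D)}\quad u=0.$$

### Previous results

Gao, Peng, Wu and Yao [1] treat (S) with $P=\rho^3/3$. They prove global uniform bounds and decay when all of the following are small:

- $(\rho_0-1,u_0)$ in the conormal space $H^m_{co}$, $m\ge5$, and its vertical derivative in $H^{m-1}_{co}$;
- $\Lambda^{-s}$ of both in $L^2$, with $33/34\le s<1$;
- $\rho_0'$ and the horizontal vorticity in $L^\infty$;
- several norms of $u_t(0)$ and of $\sqrt\varepsilon\rho_0''$.

They obtain convergence along a subsequence, locally in space and time, without a rate. They leave uniqueness of the limit open.

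For $\varepsilon=0$ on $\mathbb R^3$, small-data global well-posedness is known in $H^3$ [2], and in $H^2$ with heat conduction [3]. Time-uniform rates are known for incompressible flow with slip [5] and for certain MHD systems [6, 7]. Under (D), the incompressible limit problem is studied in, for example, [8, 9]. For compressible flow under (D), Masmoudi, Sun, Wang and Zhang [4] justify the limit locally in time when the Mach number also tends to zero. I know of no earlier result for (1) under (D) at fixed Mach number.

### New results

Put $q=\log\rho$, $U=(q,u)$, $\varphi=x_3/(1+x_3)$ and $Z=(\partial_1,\partial_2,\varphi\partial_3)$. Define
$$|f|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha f(\cdot,x_3)\|^2_{L^2(\mathbb R^2)},\qquad \|f\|_k=\big\||f|_k\big\|_{L^2_{x_3}},\qquad [f]_k=\big\||f|_k\big\|_{L^\infty_{x_3}}.$$
Thus $\|\cdot\|_k$ is the $H^k_{co}$ norm. We write $\|\cdot\|=\|\cdot\|_0$, and $\|f\|_{p,k}$, $[f]_{p,k}$ for the corresponding $L^p$ norms in time.

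With $\nabla_\varepsilon=(\partial_1,\partial_2,\sqrt\varepsilon\partial_3)$ and $Du=(\nabla_\varepsilon u,u_3')$, set
$$E_k(U)=\|U\|_{\infty,k}+\|Du\|_{2,k}+\|Zq\|_{2,k-1},\qquad F_k(U)=\|U'\|_{\infty,k}+\|Du'\|_{2,k}+\|q'\|_{2,k},$$
$$I_m=\|U_0\|_m+\|U_0'\|_{m-2},\qquad I_{m,s}=I_m+\|\Lambda^{-s}(U_0,U_0')\|.$$
The constants and smallness thresholds in the theorems are independent of $\varepsilon$ and of time.

**Theorem 1 (free slip).** Let $m\ge4$, let $u_{0,3}=0$ on the wall, and let $I_m$ be small. For every $\varepsilon\in[0,1]$, problem (1), (S) has a global solution $U^\varepsilon$ with
$$E_m(U^\varepsilon)+F_{m-2}(U^\varepsilon)\le CI_m\quad\text{on }[0,\infty).$$
It is unique among solutions with $E_4+F_2$ finite on bounded intervals. Moreover,
$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\big(\|U^\varepsilon-U^0\|_{m-1}+\|U^\varepsilon-U^0\|_{L^\infty}\big)=0.$$

**Theorem 2 (optimal rate).** If in addition $3/4\le s<1$ and $I_{5,s}$ is small, then
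$$\sup_{t\ge0}\|U^\varepsilon-U^0\|\le C\varepsilon^{s/2}I_{5,s},\qquad \sup_{t\ge0}\|U^\varepsilon-U^0\|_{L^\infty}\le C\varepsilon^{s/4}I_{5,s}.$$
In the first bound, $\varepsilon^{s/2}$ cannot be replaced by $o(\varepsilon^{s/2})$ uniformly over such data.

**Theorem 3 (no slip).** Let $u_0=0$ on the wall and let $\delta=I_{14,3/4}>0$ be small. For every $\varepsilon\in(0,1]$, problem (1), (D) has a global solution $U_D^\varepsilon$, unique in the same class, and
$$\varepsilon^{-1/4}E_4(U^\varepsilon_D-U^\varepsilon)+\varepsilon^{1/4}F_2(U^\varepsilon_D)+[U^\varepsilon_D]_{\infty,3}\le C\delta.$$
For all $t\ge0$,
$$C^{-1}\delta^{-1}\|u_h^0(t)\|^2_{L^2(\partial\Omega)}\,\varepsilon^{1/4}\ \le\ \|U^\varepsilon_D(t)-U^0(t)\|\ \le\ C\delta\,\varepsilon^{1/4}.$$

Theorem 1 weakens the first hypothesis of [1] and removes the other three. The hypotheses of [1] make $I_{5,s}$ small, since passing from $\rho_0-1$ to $q_0$ adds only quadratic terms. So Theorems 1 and 2 apply to the small solutions of [1]. We do not claim the Lipschitz bounds or decay rates of [1] under our weaker hypotheses. The numbers $14$ and $3/4$ are not optimized.

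The main point is that the nonlinear estimates need smallness only in norms like $[\cdot]_k$, and a layer of width $\sqrt\varepsilon$ is bounded in these norms. We use conormal estimates as in [10], counting one normal derivative as two conormal ones as in the spaces of Chen Shuxing (see [11]). We also use Matsumura–Nishida cross terms [12], negative Sobolev norms [13, 1], and a variant of Kato's corrector [14, 9].

## 2. Tools

Write $L=L_\varepsilon$, $d=\operatorname{div}u$ and $D_0u=(\nabla_hu,u_3')$. System (1) becomes
$$U_t+u\cdot\nabla U+\mathcal AU=\big(0,\ a(q)Lu-\nabla\pi(q)\big),\qquad \mathcal AU=(d,\ \nabla q-Lu),\tag{2}$$
where $a(q)=e^{-q}-1$, $\dot\pi(q)=\dot P(e^q)-1$ and $\pi(0)=0$.

Call $U$ *regular* if $Z^\alpha q\in H^1_tH^1_x$ and $Z^\alpha u\in L^2_tH^2_x\cap H^1_tL^2_x$ for all $\alpha$, locally in time. In Sections 3 and 4, $\varepsilon>0$, $m\ge4$, and time norms are taken on $[0,T]$.

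**Commutators.** The letter $c$ denotes any polynomial in $\varphi$. Since $\varphi'=(1-\varphi)^2$, we have $|c'|\lesssim(1+x_3)^{-2}$. From $\partial_3Z_3=(Z_3+\varphi')\partial_3$ we get
$$[Z^\alpha,\partial_3]=\sum_{\beta<\alpha}cZ^\beta\partial_3=\sum_{\beta<\alpha}c\,\partial_3Z^\beta,\tag{3}$$
and this vanishes if $\alpha_3=0$. Integration by parts in $Z_j$ produces no boundary term. For $Q_\alpha=(Z^\alpha)^*Z^\alpha$ and $|\alpha|=k$,
$$\int g\,(Q_\alpha f)'=\int Z^\alpha g\,Z^\alpha f'+O\big(\|Z_3g\|_{k-1}\|f'\|_{k-1}\big),\tag{4}$$
with no error if $\alpha_3=0$. To see this, assume by density that $g$ vanishes near the wall. The error is then $-\int Z^\alpha g\,[Z^\alpha,\partial_3]f-\int Z^\alpha f\,[Z^\alpha,\partial_3]g$. In the second integral, move the factor $\varphi$ from $Z^\alpha f$ to the commutator.

Integration by parts and log-convexity also give, on the half-line,
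$$\|Z_3^jf\|_{L^2}\lesssim\|f\|_{L^2}^{1-j/n}\Big(\sum_{i\le n}\|Z_3^if\|_{L^2}\Big)^{j/n}.\tag{5}$$

**Traces.** We have $[f]_0^2\le2\|f\|\|f'\|$ and $[Z_jf]_0^2\le2\|Z_j^2f\|\|f'\|$. For $j\le2$, the second inequality follows by a horizontal integration by parts. For $j=3$ it follows from $\partial_3(Z_3f)^2=2f'Z_3^2f$. Hence
$$N_k(U):=[U]_{\infty,k}+[D_0u]_{2,k}+[Zq]_{2,k-1}+\varepsilon^{1/4}F_{k-1}(U)$$
satisfies
$$N_k\lesssim(E_{k+1}F_{k-1})^{1/2}+\varepsilon^{1/4}F_{k-1}.\tag{6}$$

**Products.** On $\mathbb R^2$, $\|fg\|_{L^2}\lesssim\|f\|_{H^i}\|g\|_{H^j}$ when $i,j\ge0$ and $i+j\ge2$. So for $|\beta|+|\gamma|\le k$,
$$|Z^\beta f\,Z^\gamma g|_0\lesssim\begin{cases}|f|_k|g|_k,&k\ge2,\\ |f|_{k-1}|g|_k+|f|_k|g|_{k-1},&k\ge3.\end{cases}\tag{7}$$
Likewise $|\Phi(f)g|_k\lesssim|g|_k$ if $\Phi$ is smooth, $k\ge2$ and $|f|_k\le1$.

**Hardy's inequality.** If $f=0$ on the wall, then $f/x_3=\int_0^1f'(\sigma x_3)\,d\sigma$. Also $Z_3(g(\sigma x_3))=(1-(1-\sigma)\varphi)(Z_3g)(\sigma x_3)$. Hence $\|f/x_3\|_k\lesssim\|f'\|_k$ and $[f/x_3]_k\lesssim[f']_k$. We write
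$$u\cdot\nabla=u_h\cdot\nabla_h+\tilde uZ_3,\qquad\tilde u=u_3/\varphi=u_3+u_3/x_3.$$
Then $\|Z\tilde u\|_{k-1}\lesssim\|D_0u\|_k$ and $[Z\tilde u]_{k-1}\lesssim[D_0u]_k$.

**Space-time norms.** Let $\mathcal L^p=L^p_tL^2_{x_3}L^p_h$ and $\mathcal L^p_\infty=L^p_tL^\infty_{x_3}L^p_h$. By Ladyzhenskaya's inequality, $E_k$ controls $Z^\alpha u$ for $|\alpha|\le k$, and $Z^\alpha q$ for $|\alpha|\le k-1$, in $\mathcal L^4$. The norm $N_k$ controls the same functions in $\mathcal L^4_\infty$.

Call a vector field $\psi$ *admissible* if, on the wall, $\psi_3=0$ in case (S) and $\psi=0$ in case (D). The norm $\|\psi\|_{\mathcal W}=\|\psi\|_{\infty,0}+\|D\psi\|_{2,0}$ controls $\|\psi\|_{\mathcal L^4}$, $\|\psi_3/x_3\|_{2,0}$, $[\psi_3]_{4,0}$ and $\varepsilon^{1/4}[\psi]_{4,0}$. Its dual norm $\|\cdot\|_*$, taken over admissible fields, therefore satisfies
$$\|g\|_*\lesssim\min\big\{\|g\|_{1,0},\ \|g\|_{\mathcal L^{4/3}},\ \varepsilon^{-1/4}\|g\|_{L^{4/3}_tL^1_{x_3}L^2_h}\big\},\qquad\|ge_3\|_*\lesssim\|\varphi g\|_{1,0}+\|\varphi g\|_{2,0}.\tag{8}$$

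**Inverting the divergence.** Fix $\theta\in C_c^\infty([0,1))$ with $\theta(0)=0$ and $\dot\theta(0)=1$. Given $f\in L^2$, let $\gamma\in\dot H^{1/2}$ be the horizontal trace of $\nabla\Delta_N^{-1}f$, where $\Delta_N$ is the Neumann Laplacian. Subtract from $\nabla\Delta_N^{-1}f$ the solenoidal field with horizontal Fourier transform
$$\big(\dot\theta(|\xi|x_3)\hat\gamma,\ -i|\xi|^{-1}\theta(|\xi|x_3)\,\xi\cdot\hat\gamma\big).$$
The result $\mathsf Bf$ vanishes on the wall, $\operatorname{div}\mathsf Bf=f$, and $\|\nabla\mathsf Bf\|\lesssim\|f\|$. This Bogovskiĭ-type operator commutes with $\nabla_h$.

## 3. The conormal estimate

**Lemma 4.** Let $V=(r,v)$ be regular, satisfy (S) or (D), and solve $V_t+\mathcal AV=S+(0,G)$. Suppose that for $|\alpha|\le m$ and $t\le T$,
$$\|S\|_{2,m-1}+\|Z^\alpha G\|_*+\|\varphi G_3\|_{2,m-1}\le M,\qquad\Big|\int_0^t\!\!\int Z^\alpha S\cdot Z^\alpha V\Big|\le ME_m(V).$$
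Then $E_m(V)\lesssim\|V(0)\|_m+M$. Regularity is needed only for $|\alpha|\le2m$.

*Proof.* Put $E=E_m(V)$, $y_k=\|V\|_{\infty,k}+\|Dv\|_{2,k}$ and $y_{-1}=0$. Test with $Q_\alpha V$ and use (4). The pressure terms cancel up to the error in (4), so
$$y_k^2\lesssim\|V(0)\|_m^2+ME+y_{k-1}E\qquad(0\le k\le m).$$
By induction and Young's inequality, for every $\sigma>0$,
$$y_m^2\le\sigma E^2+C_\sigma\big(\|V(0)\|_m^2+ME\big).\tag{9}$$
It suffices now to prove
$$\|Zr\|^2_{2,m-1}\lesssim(y_m+M)E,\tag{10}$$
because this gives $E\lesssim y_m+M$. Note that $\|r_t\|_{2,m-1}\lesssim y_m+M$. Let $|\alpha|\le m-1$, and write $S_v$ for the velocity part of $S$.

If $\alpha_3=0$ and $j\le2$, put $\psi=\partial_j\mathsf BZ^\alpha r$. The momentum equation gives
$$\|\partial_jZ^\alpha r\|_{2,0}^2=\iint\partial_jZ^\alpha(v_t-Lv-S_v-G)\cdot\psi.$$
Here $\|\psi\|_{\infty,0}+\|\nabla\psi\|_{2,0}\lesssim E$ and $\|\psi_t\|_{2,0}\lesssim y_m+M$. Integrate by parts in $t$ in the first term, once in space in the second, and in $x_j$ in the third. Each term is then $O((y_m+M)E)$.

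For derivatives containing $Z_3$, use
$$Z_3r=-\varphi\,\partial_tv_3+\varphi(Lv+S_v+G)_3.$$
Since $\varphi(Lv)_3=\varphi\Delta_hv_3+\varepsilon Z_3v_3'+Z_3\operatorname{div}v$, the last term is $O(y_m+M)$ in $\|\cdot\|_{2,m-1}$. Apply $Z^\alpha$ and test with $Z_3Z^\alpha r$. After integration by parts in $t$ and $Z_3$, the time derivative contributes $O(y_m^2)$ and $\pm\iint\big(\varphi Z^\alpha(\varphi v_3)\big)'Z^\alpha r_t$. By Hardy's inequality, the first factor is $O(\|v_3'\|_{2,m-1})$ in $\mathcal L^2$. This proves (10). ∎

**Lemma 5.** Let $U=(q,u)$ and $V=(r,v)$ be regular, with $u_3=v_3=0$ on the wall, and also $v_h'=0$ there in case (S). For $|\alpha|\le m$, the sum
$$\|[Z^\alpha,u\cdot\nabla]r\|_{2,0}+\|[Z^\alpha,u\cdot\nabla]v\|_*+\|Z^\alpha(qLv)\|_*+\|\varphi q(Lv)_3\|_{2,m-1}$$
is bounded by a constant times each of

(a) $N_{m-1}(U)E_m(V)+E_m(U)N_{m-1}(V)$;

(b) $N_{m+2}(U)E_m(V)$;

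(c) $E_m(U)N_{m+2}(V)$.

*Proof.* Except in Step 3, the factor measured by $N$ is taken in $L^\infty_{x_3}$ and the other in $L^2_{x_3}$. For (a), the former is a factor of order at most $m-1$.

*Step 1: transport.* Put $g=(Zu_h,Z\tilde u)$. By (7),
$$|[Z^\alpha,u\cdot\nabla]r|_0\lesssim|g|_{m-2}|Zr|_{m-1}+|g|_{m-1}|Zr|_{m-2}.$$
Use time exponents $(\infty,2)$ for $Zu_h$ and $(2,\infty)$ for $Z\tilde u$. The commutator with $v$ consists of terms $Z^\beta u_h\cdot Z^\gamma\nabla_hv$ and $Z^\beta\tilde u\,Z^\gamma Z_3v$ with $\beta\ne0$. These lie in $\mathcal L^{4/3}$, by Hölder's inequality with exponents $(4,2)$ and $(2,4)$ in $(t,x_h)$.

*Step 2: the operator $L_0$.* First, $|\varphi q(Lv)_3|_{m-1}\lesssim|q|_{m-1}|D_0v|_m$, which bounds the last term of the sum. Next, $L_0v$ is a sum of terms $\partial_jf\,e_i$, where $f$ is a component of $D_0v$, and $j=3$ occurs only with $i=3$. Consider $Z^\beta q\,Z^\gamma\partial_jf$ with $\beta+\gamma=\alpha$.

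Let $\beta\neq0$. Multiply the term by $\varphi$ if $j=3$. By (3) and (7), its slice norm is then at most $C(|Zq|_{m-2}|f|_m+|Zq|_{m-1}|f|_{m-1})$. This is controlled in $L^1_tL^2_{x_3}\cap L^2_tL^2_{x_3}$, so (8) applies.

Let $\beta=0$. Pair with $\psi$ and integrate by parts. For $j\le2$ we get $Z^\alpha f\,(q\,\partial_j\psi_i+\partial_jq\,\psi_i)$. For $j=3$ we get terms
$$Z^{\gamma}f\,\big(cq\psi_3'+c'q\psi_3+c\,Z_3q\,(\psi_3+\psi_3/x_3)\big),\qquad\gamma\le\alpha.$$
All are bounded using $|q|_3|f|_m\in L^2_tL^2_{x_3}$ and $|Zq|_2|f|_m\in L^1_tL^2_{x_3}$.

*Step 3: the terms $\varepsilon Z^\beta q\,Z^\gamma v''$.* If $|\beta|\ge2$, the third bound in (8) and the two-dimensional product rule give
$$\|\varepsilon Z^\beta q\,Z^\gamma v''\|_*\lesssim\varepsilon^{1/4}\|Zq\|_{4,m-1}\|\sqrt\varepsilon v''\|_{2,m-2}\lesssim E_m(U)N_{m-1}(V).$$
If $|\beta|\le1$, use (3) and integrate by parts. The boundary terms vanish. We obtain terms
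$$\varepsilon\iint Z^{\kappa}v'\cdot\big(cZ^\beta q\,\psi'+c'Z^\beta q\,\psi+c(Z^\beta q)'\psi\big),\qquad\kappa\le\gamma.$$
The first two are bounded using $Z^\beta q\in L^\infty\cap\mathcal L^4_\infty$. By (8), the third is at most $C\varepsilon^{1/4}\|q'\|_{4,m-2}\|\sqrt\varepsilon v'\|_{2,m}\|\psi\|_{\mathcal W}$. This proves (a).

For (b), use the second argument for every $\beta$, with $\|q'\|_{4,m+1}$. For (c), use the first for every $\beta$, with $\|\sqrt\varepsilon v''\|_{2,m+1}$. When $\beta=0$, take $q\in\mathcal L^4$ and use $H^1_h\subset L^4_h$ for $Z^\gamma v''$. ∎

**Proposition 6.** Let $U,\bar U$ be regular solutions of (2), and put $W=U-\bar U=(r,w)$. Assume one of the following:

- $U$ satisfies (S), $\bar U=0$, $b=0$ and $\Psi=0$.
- $U$ satisfies (D) and $\bar U$ satisfies (S). The field $b$ is solenoidal, regular up to order $2m$, equal to $w$ on the wall, and $b_t=\nabla_\varepsilon\cdot\Psi$.

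Set
$$B=\|(b,x_3b')\|_{\infty,m}+\|(Db,x_3\nabla_hb',\Psi)\|_{2,m},\qquad K=\sum_{|\alpha|\le m}\|Z^\alpha\bar U'\|_{L^2_tL^2_{x_3}L^4_h}.$$
If $\nu=N_{m-1}(W)+N_{m+2}(\bar U)+K$ is small, then $E_m(W)\lesssim\|W(0)\|_m+B$.

*Proof.* Let $\tilde a=a(q)-a(\bar q)$ and $\Pi=\pi(q)-\pi(\bar q)$. Then $V=W-(0,b)$ solves the system of Lemma 4 with
$$S=-u\cdot\nabla W-w\cdot\nabla\bar U,\qquad G=\tilde aLw+a(\bar q)Lw+\tilde aL\bar u-\nabla\Pi-\nabla_\varepsilon\cdot(\Psi-\nabla_\varepsilon b).$$
It suffices to show that $M=C(\nu E_m(W)+B)$ is allowed.

*The term $G$.* We have $Z\tilde a=\dot a(q)Zr+(\dot a(q)-\dot a(\bar q))Z\bar q$, and similarly for $\Pi$. Hence
$$|Z\tilde a|_{m-1}\lesssim|Zr|_{m-1}+|r|_{m-1}|Z\bar q|_{m-1},\qquad|Z\Pi|_{m-1}\lesssim|q|_{m-1}|Zr|_{m-1}+|r|_{m-1}|Z\bar q|_{m-1}.$$
Thus $E_m(\tilde a,0)\lesssim E_m(W)$. The composition rule gives $N_{m-1}(\tilde a,0)+N_{m+2}(a(\bar q),0)\lesssim\nu$. Lemma 5(a), (b), (c) now handle the first three terms of $G$, in that order.

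Also $|\Pi|\lesssim(|q|+|\bar q|)|r|$, a product of type $\mathcal L^4_\infty\cdot\mathcal L^4$. So $\|\Pi\|_{2,m}\lesssim\nu E_m(W)$. By (3) and integration by parts, the last two terms of $G$ contribute at most $C(\|\Pi\|_{2,m}+B)$. Here Hardy's inequality gives $\|(c\psi_3)'\|\lesssim\|\psi_3'\|$, and $\|(c\psi)'\|\lesssim\|\psi'\|$ in case (D).

*The term $w\cdot\nabla\bar U=w_h\cdot\nabla_h\bar U+\tilde wZ_3\bar U$.* Every Leibniz term of $Z^\alpha(w\cdot\nabla\bar U)$ is $O(\nu E_m(W))$ in $\mathcal L^2\cap\mathcal L^{4/3}$. This follows as in Step 1 above, except for $w_3Z^\alpha Z_3\bar U$. That term lies in $\mathcal L^4\cdot\mathcal L^4_\infty\subset\mathcal L^2$, and its $\mathcal L^{4/3}$ norm is at most $C[w_3]_{4,0}K$. Each component of $Z^\alpha V$ lies in $\mathcal L^2$ or $\mathcal L^4$, so both conditions on $S$ hold for this part.

*The term $u\cdot\nabla W$.* By (7), $\|u\cdot\nabla W\|_{2,m-1}\lesssim\nu E_m(W)$; for $u_3Z^\gamma Z_3w$ use $\mathcal L^4_\infty\cdot\mathcal L^4$. At order $|\alpha|\le m$, the commutator is covered by Lemma 5, after writing $u=w+\bar u$. Next,
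$$u\cdot\nabla Z^\alpha b=u_h\cdot\nabla_hZ^\alpha b+(u_3/x_3)\,x_3(Z^\alpha b)'$$
is $O(\nu B)$ in $\mathcal L^{4/3}$. What remains is $\frac12\iint d\,|Z^\alpha V|^2$. Use $[d]_{2,0}$ for the components in $\mathcal L^4$, and $\|d\|_{L^2_tL^\infty}$ for those in $\mathcal L^2\cap L^\infty_tL^2$. The result is $O(\nu E_m(V)^2)$. ∎

## 4. The normal derivative

**Proposition 7.** Let $U$ be a regular solution with (S) or (D), let $n=m-2$, and let $N=N_{m-1}(U)$ be small. Then
$$F_n(U)^2\lesssim\|U_0'\|_n^2+E_m(U)^2+N\Gamma,\qquad\Gamma=\|u_h'\|_{L^2_tH^n(\partial\Omega)}.$$

*Proof.* Put $F=F_n(U)$, $y_k=\|U'\|_{\infty,k}+\|Du'\|_{2,k}$ and $y_{-1}=0$. Regard $\nabla_h$ as having third component zero, and write $u_t=J+H$ with
$$J=-u\cdot\nabla u+(1+a)(\Delta_hu+\nabla_hd)-\nabla_h(q+\pi),\qquad H=(1+a)(\varepsilon u''+d'e_3)-(q+\pi)'e_3.$$
For $|\alpha|\le k\le n$, let $\chi=Q_\alpha u'$ and test with $-\chi'$. Under either boundary condition $u_t\cdot\chi=0$ on the wall. After a mollification in time this gives
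$$\frac12\frac d{dt}\|Z^\alpha u'\|^2=\int Z^\alpha J'\cdot Z^\alpha u'-\int H\cdot\chi'+\int_{\partial\Omega}J\cdot\chi.$$
Add the equation $q_t'+u\cdot\nabla q'+d'=-u'\cdot\nabla q$, tested with $Q_\alpha q'$.

*Boundary term.* On the wall $J_3=0$. Also $\chi_h=0$ there under (S), or if $\alpha_3\ge1$. In the remaining case $J_h=(1+a)\nabla_hd-\nabla_h(q+\pi)$ on the wall. This is $O(N)$ in $L^2_tH^n(\partial\Omega)$, so the boundary term contributes $O(N\Gamma)$.

*Linear terms.* Apply (4) to $\int H\cdot\chi'$. The error contributes $O(y_{k-1}F)$. The terms $\pm\int Z^\alpha q'Z^\alpha d'$ cancel, leaving $-\|Z^\alpha\nabla_\varepsilon u'\|^2-\|Z^\alpha d'\|^2$.

*Nonlinear terms.* Each contributes $O(NF^2)$. Let $f$ be a component of $D_0u$, and let $j\le2$.

- The functions $a\sqrt\varepsilon u''$, $af'$ and $\dot\pi q'$ are $O([q]_{\infty,n}F)$ in $\|\cdot\|_{2,n}$. This handles the nonlinear part of $H$. After a horizontal integration by parts, it also handles $\nabla_h\pi(q)'$ and the first term in
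$$(a\,\partial_jf)'=\partial_j(af')-\partial_ja\,f'+a'\partial_jf.$$
The other two terms are $O\big(([Zq]_{2,n}+[f]_{2,n+1})F\big)$ in $\|\cdot\|_{1,n}$.
- We have $|u'\cdot\nabla q|_n\lesssim|u_h'|_n|\nabla_hq|_n+|u_3'|_n|q'|_n$ and $|[Z^\alpha,u\cdot\nabla]q'|_0\lesssim|(Zu_h,Z\tilde u)|_n|q'|_n$. Both are $O(NF)$ in $L^2_tL^2_{x_3}$.
- Both $Z^\alpha(u_h'\cdot\nabla_hu+u_3'u')$ and $[Z^\alpha,u\cdot\nabla]u'$ are $O(NF)$ in $\mathcal L^{4/3}$, as in Step 1 of Lemma 5.
- The term $\frac12\iint d|Z^\alpha U'|^2$ is treated as in Proposition 6.

Hence $y_k^2\lesssim\|U_0'\|_n^2+y_{k-1}F+NF^2+N\Gamma$.

Finally, the third momentum equation reads $q'=-\partial_tu_3+R$, with $\|R\|_{2,n}\lesssim y_n+E_m+NF$. Test it with $Q_\alpha q'$ and integrate by parts in $t$ and $x_3$. The time derivative gives $O(E_my_n)$ and $-\iint q_t(Q_\alpha u_3)'$. The latter is $O(E_m^2)$, by (4) and $\|q_t\|_{2,n}\lesssim E_m$. So $F\lesssim y_n+E_m$, and the induction used for (9) finishes the proof. ∎

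## 5. Proof of Theorem 1

**Existence.** Mollify the data along the commuting flows of $Z_1,Z_2,Z_3$. This preserves the wall condition and, up to a constant, the bounds on $I_m$ and $I_{m,s}$. It makes $Z^\alpha U_0\in H^1$ for all $\alpha$. For $\varepsilon>0$, the Appendix then gives a regular local solution.

The quantity $X(T)=E_m+F_{m-2}$ is continuous, $X(0)=I_m$, and $N_{m-1}\lesssim X$ by (6). While $X$ is small, Propositions 6 and 7, with $\Gamma=0$, give $X\lesssim I_m$. So the solution is global and obeys this bound.

These solutions are bounded in $L^\infty_t(H^1\cap L^\infty)$, with $Lu$ and $U_t$ bounded in $L^2_tL^2$. Local compactness lets us remove the mollification. It also produces a solution for $\varepsilon=0$.

**Uniqueness and bounded time intervals.** Let $U,\bar U$ have the same data, viscosities $\varepsilon,\bar\varepsilon$, and finite $E_4+F_2$ on $[0,T]$. Assume either that $\bar\varepsilon=\varepsilon$ with the same wall condition, or that $\varepsilon=0$ with (S). The difference $W=(r,w)$ satisfies $r_t+u\cdot\nabla r+\operatorname{div}w=-w\cdot\nabla\bar q$ and
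$$\rho(w_t+u\cdot\nabla w+w\cdot\nabla\bar u)-L_\varepsilon w+\nabla(P-\bar P)=(1-e^r)(L_\varepsilon\bar u-\nabla\bar P)-(\bar\varepsilon-\varepsilon)e^r\bar u''.$$
Test with $(r,w)$. Since $Z\bar U$ is bounded, Hardy's inequality gives $\|w\cdot\nabla\bar U\|\lesssim\|w\|+\|w_3'\|$. By (6), $d$ and $\Delta_h\bar u+\nabla_h(\bar d-\bar P)$ lie in $L^2_tL^\infty$. The functions $(\bar d-\bar P)'$ and $\sqrt\varepsilon\bar u''$ lie in $L^2_tL^2_{x_3}L^\infty_h$. They are paired with $w_3$ and $\sqrt\varepsilon w$, and $[(w_3,\sqrt\varepsilon w)]_0\lesssim\|w\|+\|Dw\|$.

Gronwall's lemma now gives uniqueness, and also
$$\sup_{t\le T}\|U^\varepsilon-U^0\|\le C_T\sqrt\varepsilon.\tag{11}$$

**Decay of the limit.** Extend $U=U^0$ to $\mathbb R^3$, with $u_3$ odd and the other components even. Choose $t_n\to\infty$ with $\|(D_0u,q')(t_n)\|\to0$. We claim that $\|U(t_n)\|\to0$.

Write (2) as $U_t+u_3U'+\mathcal AU=S$. Every term of $S$ is $O(|U|)$ times a function in $\mathcal L^2$, so $S\in\mathcal L^{4/3}$ on $(0,\infty)$. Let $R_\kappa$ be convolution in $x_3$ with $\eta_\kappa(y)=\kappa\eta(\kappa y)$, where $\eta\in C_c^\infty$ and $\int\eta=1$. Then
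$$[R_\kappa,u_3\partial_3]U=\int\Big(\dot\eta_\kappa(y)\big(u_3(x_3-y)-u_3(x_3)\big)-\eta_\kappa(y)u_3'(x_3-y)\Big)U(x_3-y)\,dy.$$
On any time interval, its $\mathcal L^{4/3}$ norm is at most $C[u_3']_{2,0}\|U\|_{\mathcal L^4}$, uniformly in $\kappa$. So for $t\ge T$ the energy identity gives
$$\|R_\kappa U(t)\|^2\le\|R_\kappa U(T)\|^2+o_T(1),$$
where $o_T(1)\to0$ as $T\to\infty$, uniformly in $\kappa$ and $t$. Therefore
$$\lim_{\kappa\to0}\limsup_{t\to\infty}\|R_\kappa U(t)\|=0.\tag{12}$$

Now fix $\kappa$. Since $\|(1-R_\kappa)g\|\lesssim\kappa^{-1}\|g'\|$, we have $(1-R_\kappa)(q,u_3)(t_n)\to0$ in $L^2$. For $j\le2$, the function $f=(1-R_\kappa)u_j$ solves
$$f_t+u_3f'-\Delta_hf=\partial_jg_1+g_2,\qquad g_1=(1-R_\kappa)(d-q)\in\mathcal L^2,\quad g_2\in\mathcal L^{4/3}.$$
Let $h_\lambda(0)=0$ and $\dot h_\lambda(z)=\max(-\lambda,\min(z,\lambda))$. Test with $\dot h_\lambda(f)$. Since $|\dot h_\lambda(f)|\le|f|$ and $0\le\ddot h_\lambda\le1$, we get $\int h_\lambda(f(t))\le\int h_\lambda(f(T))+o_T(1)$, uniformly in $\lambda$ and $t\ge T$.

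Also $f^2\le2h_\lambda(f)+\lambda^{-2}f^4$, and $\|f(t_n)\|_{L^4}^4\lesssim[u]_{\infty,0}^2\|\nabla_hu(t_n)\|^2\to0$. Letting $n\to\infty$, then $\lambda\to0$, then $T\to\infty$ gives $\|f(t_n)\|\to0$. With (12), this proves the claim.

**Uniform convergence.** The physical energy
$$\int\Big(\tfrac12\rho|u|^2+\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}\,dz\Big)dx$$
is nonincreasing and comparable to $\|U\|^2$. Hence, by (11),
$$\sup_{t\ge0}\|U^\varepsilon-U^0\|\le C\|U^0(t_n)\|+C_{t_n}\sqrt\varepsilon.$$
Let $\varepsilon\to0$ and then $n\to\infty$. Interpolation and $\|f\|_{L^\infty}^2\lesssim\|f\|_2\|f'\|_2$ give convergence in the stated norms. ∎

## 6. Proof of Theorem 2

Put $\delta=I_{5,s}$.

**Lemma 8.** The solutions $U=U^\varepsilon$, $0\le\varepsilon\le1$, satisfy $\|\Lambda^{-s}(Du,Du',\nabla q,u_t)\|_{2,0}\lesssim\delta$ on $[0,\infty)$.

*Proof.* By approximation, assume that $\varepsilon>0$ and $U$ is regular. On $[0,T]$ let
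$$A=\delta+\|\Lambda^{-s}(Du,Du',\nabla q)\|_{2,0}.$$
Write (2) as $U_t+\mathcal AU=S=S^1+(0,H^1)$, where $H^1=\varepsilon au''+(ad'-\dot\pi q')e_3$.

Apply $\Lambda^{-s}1_{\{\kappa\le\Lambda\le1\}}$. Perform the $L^2$ energy estimate and the normal estimate of Section 4 with $\alpha=0$, and test the momentum equation with the gradient of the filtered density. At these frequencies, $Lu$ is controlled by $(Du,Du')$. Let $\kappa\to0$, and use Theorem 1 for frequencies above $1$. This gives
$$A\lesssim\delta+\|\Lambda^{-s}(S,\partial_3S^1)\|_{1,0}+\|\Lambda^{-s}(S,\varepsilon^{-1/2}H^1_h,H^1_3)\|_{2,0}.\tag{13}$$

On $\mathbb R^2$, $\|fg\|_{\dot H^{-s}}\lesssim\|f\|_{L^{2/s}}\|g\|_{L^2}$ and $\dot H^{1-s}\subset L^{2/s}$. The first inequality shows that the right side of (13) is finite for finite $T$. So $A$ is finite and continuous in $T$.

We have $\|\Lambda^{1-s}(U,U')\|_{2,0}\lesssim A$. Hence $U$ in $L^\infty_{x_3}L^{2/s}_h$ and $U'$ in $L^2_{x_3}L^{2/s}_h$ are $O(A)$, both in $L^2_t$ and in $L^\infty_t$. The trace inequality gives
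$$[\Lambda^\sigma u_3]_{2,0}\lesssim\|\Lambda^{\sigma-1/2}\nabla u_3\|_{2,0}\lesssim A\qquad(\tfrac12-s\le\sigma\le0).\tag{14}$$
Apart from $u_3U''$, every term in (13) has one of two forms:

- $O(|U|)\,g$ with $\|g\|_{2,0}\lesssim\delta$;
- $O(|U'|)\,g$ with $g\in\{u_3,\ u_3',\ \nabla_hU,\ \nabla_hD_0u\}$, so that $[g]_{2,0}\lesssim A$.

These terms contribute $O(A^2)$.

For $u_3U''=\tilde uZ_3U'$, use the product law $\dot H^{\sigma_1}\cdot\dot H^{\sigma_2}\subset\dot H^{\sigma_1+\sigma_2-1}$ on $\mathbb R^2$, valid for $|\sigma_i|<1$ and $\sigma_1+\sigma_2>0$ [15]. It gives
$$\|\Lambda^{-s}(\tilde uZ_3U')\|_{1,0}\lesssim[\Lambda^{-s/3}\tilde u]_{2,0}\,\|\Lambda^{1-2s/3}Z_3U'\|_{2,0}.$$
Since $s\ge3/4$, (14) applies with $\sigma=-s/3$. Also $[\Lambda^{-s/3}(u_3/x_3)]_{2,0}\lesssim\|\Lambda^{-s/3}(u_3',u_3'')\|_{2,0}$. So the first factor is $O(A)$. In the second factor, the density part is $O(\delta)$. For the velocity part, (5) gives
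$$\|\Lambda^{1-2s/3}Z_3u'\|_{2,0}\lesssim\|\Lambda^{1-s}u'\|_{2,0}^{2/3}\,\|\Lambda u'\|_{2,3}^{1/3}\lesssim A.$$
Thus $A\lesssim\delta+A^2$, and $A\lesssim\delta$ by continuity. The equation then bounds $u_t$. ∎

Lemma 8 and horizontal Sobolev embedding give
$$\|U\|_{L^2_tL^\infty}+\|(U',d')\|_{\mathcal Y}\lesssim\delta,\qquad\mathcal Y=L^2_tL^2_{x_3}(L^4_h\cap L^\infty_h).\tag{15}$$

**The rate.** Take $U=U^0$, $\bar U=U^\varepsilon$ and $W=U-\bar U=(r,w)$. With $\tilde a,\Pi$ as before, and $\mathcal A_0$ the operator for $\varepsilon=0$,
$$W_t+\mathcal A_0W=-u\cdot\nabla W-w\cdot\nabla\bar U+\big(0,\ a(q)L_0w+\tilde aL_0\bar u-\nabla\Pi-\varepsilon(1+a(\bar q))\bar u''\big).$$
Split $r=r_1+r_2$, with $r_1=(1-\Delta_N)^{-1}r$ and $r_2=-\Delta r_1$. On $[0,T]$ put
$$y=\|W\|_{\infty,0}+\|D_0w\|_{2,0},\qquad X=y+\|(\nabla r_1,r_2)\|_{2,0}.$$
We test the system with $W$, and the momentum equation with $\psi=\nabla r_1$. The field $\psi$ is admissible, it is $O(X)$ in $L^\infty_tL^2\cap L^2_tH^1$, and $\int\nabla r\cdot\psi=\|\nabla r_1\|^2+\|r_2\|^2$.

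The functions $w,r_1,\psi$ are $O(X)$ in $\mathcal L^4\cap L^\infty_tL^2$, and $r_2$ is $O(X)$ in $\mathcal L^2\cap L^\infty_tL^2$. Also $[(w_3,\psi_3)]_{4,0}\lesssim X$. So for components $f_1,f_2$ of $(W,\psi)$, Hölder's inequality gives
$$\iint|gf_1f_2|\lesssim[g]_{2,2}X^2,\qquad\iint|gf_1|\,(|w_3|+|\psi_3|)\lesssim\|g\|_{\mathcal Y}X^2.$$
The first bound handles $d|W|^2$, $w_h\cdot\nabla_h\bar U$ and $\tilde a(\Delta_h\bar u+\nabla_h\bar d)$. The second handles $w_3\bar U'$ and $\tilde a\bar d'e_3$.

For $a(q)L_0w$, integrate by parts as in Step 2 of Lemma 5, using $q,Zq\in L^\infty$ and $Zq\in L^2_tL^\infty$. For $\nabla\Pi$ and $(u\cdot\nabla w)\cdot\psi$, integrate by parts and use (15). All these terms are $O(\delta X^2)$.

For the time derivative in the second test, put $\zeta=(1-\Delta_N)^{-1}\operatorname{div}w$. Then
$$\int w_t\cdot\psi=\frac d{dt}\int w\cdot\psi+\int\zeta r_t,\qquad r_t=-\operatorname{div}w-\operatorname{div}(ur)+dr-w\cdot\nabla\bar q.$$
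Here $\|\zeta\|_{L^2_tH^1}\lesssim y$, while $ur$, $dr$ and $w\cdot\nabla\bar q$ are $O(\delta X)$ in $\mathcal L^2$. So this term is $O(yX)$. So is $\iint L_0w\cdot\psi$.

The residual tested with $\psi$, and $\varepsilon a(\bar q)\bar u''$ tested with $w$, are $O(\sqrt\varepsilon\delta X)$. For the last term, interpolate between $\|\Lambda^{1-s}w\|_{2,0}\lesssim\delta$ and $\|\Lambda w\|_{2,0}\le X$:
$$\Big|\varepsilon\iint\bar u''\cdot w\Big|\le\sqrt\varepsilon\,\|\sqrt\varepsilon\Lambda^{-s}\bar u''\|_{2,0}\|\Lambda^sw\|_{2,0}\lesssim\sqrt\varepsilon\,\delta^{1/s}X^{2-1/s}.$$
The two tests therefore yield
$$y^2\lesssim\delta X^2+\sqrt\varepsilon\delta X+\sqrt\varepsilon\delta^{1/s}X^{2-1/s},\qquad X^2\lesssim yX+\delta X^2+\sqrt\varepsilon\delta X.$$
Hence $X\lesssim\delta\varepsilon^{s/2}$, uniformly in $T$. The $L^\infty$ rate follows from
$$\|f\|_{L^\infty}\lesssim\int\|\hat f\|_{L^2_{x_3}}^{1/2}\|\hat f'\|_{L^2_{x_3}}^{1/2}\,d\xi\lesssim\|f\|^{1/2}\|f'\|_3^{1/2}.$$

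**Optimality.** Fix $\varepsilon>0$. Let $g(x_h)$ be solenoidal, with $\|g\|_{L^2}=1$ and Fourier support in $\sqrt\varepsilon\le|\xi|\le2\sqrt\varepsilon$. Take $U_0=\lambda(0,v_0)$ with $v_0=(g\,e^{-x_3^2},0)$. Then $I_{5,s}\lesssim\lambda\varepsilon^{-s/2}$.

As $\lambda\to0$, the bounds of Theorem 1 show that $U^\varepsilon/\lambda$ and $U^0/\lambda$ converge weakly to the unique solutions of the linearized problems. These are $(0,e^{t(\Delta_h+\varepsilon\partial_3^2)}v_0)$ and $(0,e^{t\Delta_h}v_0)$. At $t=1/\varepsilon$ their distance is at least $e^{-4}\|(e^{\partial_3^2}-1)e^{-x_3^2}\|_{L^2(\mathbb R_+)}>0$. Thus
$$\liminf_{\lambda\to0}\ I_{5,s}^{-1}\sup_{t\ge0}\|U^\varepsilon-U^0\|\gtrsim\varepsilon^{s/2}.\qquad∎$$

## 7. Proof of Theorem 3

As in Section 5, it suffices to treat mollified data, and uniqueness was proved there. We compare the regular no-slip solution $U$ with the free-slip solution $\bar U=U^\varepsilon$, taking $m=4$.

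**The background.** Theorem 1 with index $14$ gives $N_6(\bar U)\lesssim\delta$. To bound $K$, use $\dot H^{1/2}\subset L^4(\mathbb R^2)$. The density terms, and the terms containing a horizontal derivative, are controlled by $F_{12}(\bar U)$. For the others, (5) and Lemma 8 give, for $j\le4$,
$$\|\Lambda^{1/2}Z_3^j\bar u'\|_{2,0}\lesssim\|\Lambda^{1/4}\bar u'\|_{2,0}^{2/3}\|\Lambda\bar u'\|_{2,12}^{1/3}\lesssim\delta.$$
So $K\lesssim\delta$. Similarly,
$$\|\sqrt\varepsilon\langle\Lambda\rangle^2\bar u'\|_{2,0}\lesssim\varepsilon^{3/8}\|\sqrt\varepsilon\Lambda^{-3/4}\bar u'\|_{2,0}^{1/4}\|\Lambda^{1/4}\bar u'\|_{2,0}^{3/4}+\sqrt\varepsilon\,\delta\lesssim\varepsilon^{3/8}\delta.\tag{16}$$

**The wall velocity.** Extend $\bar u$ evenly in time, and let $g=\bar u_h|_{\partial\Omega}$. Hats now denote the Fourier transform in $(t,x_h)$. It is defined for a.e. $\xi$ because $\Lambda\bar u,\Lambda\bar u'\in L^2_tL^2$. Put $\mu=|\xi|+|\tau|^{1/2}$.

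We have $|\hat g|^2\le2\|\hat{\bar u}\|_{L^2_{x_3}}\|\hat{\bar u}'\|_{L^2_{x_3}}$ and $\mu\le|\xi|+|\xi|^{1/2}+|\tau||\xi|^{-1/2}$. So Lemma 8 gives
$$\iint\mu\langle\xi\rangle^8|\hat g|^2\lesssim\|(\Lambda^{3/4}\bar u,\Lambda^{1/4}\bar u,\Lambda^{-3/4}\bar u_t)\|_{2,0}\,\|\Lambda^{1/4}\langle\Lambda\rangle^8\bar u'\|_{2,0}\lesssim\delta^2.\tag{17}$$

**The corrector.** Each frequency is given its own layer width. With $z=\mu x_3/\sqrt\varepsilon$, define
$$\hat b_h=-\dot\theta(z)\hat g,\qquad\hat b_3=\sqrt\varepsilon\,\mu^{-1}\theta(z)\,i\xi\cdot\hat g,\qquad\hat\Xi=-i\tau\mu^{-1}\theta(z)\hat g.$$
Then $\operatorname{div}b=0$, and $b=(-g,0)=u-\bar u$ on the wall. Also $b_t=\sqrt\varepsilon\,(\Xi',-\operatorname{div}_h\Xi)$, which has the form $\nabla_\varepsilon\cdot\Psi$.

For $|\alpha|\le4$, the transform of $Z^\alpha(Db,x_3\nabla_hb',\Psi)$ is bounded by $C\mu\langle\xi\rangle^4|\hat g|1_{\{z\le1\}}$. Since $\int1_{\{z\le1\}}dx_3=\sqrt\varepsilon/\mu$, (17) bounds these functions in $\mathcal L^2$ by $C\varepsilon^{1/4}\delta$.

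The transform of $Z^\alpha(b,x_3b')$ is bounded by $C\langle\xi\rangle^4|\hat g|1_{\{|\tau|\le\varepsilon/x_3^2\}}$. Hardy's inequality in the variable $\varepsilon/x_3^2$ gives
$$\int_0^\infty\Big(\int_{|\tau|\le\varepsilon/x_3^2}|\hat g|\,d\tau\Big)^2dx_3\lesssim\sqrt\varepsilon\int|\tau|^{1/2}|\hat g|^2\,d\tau.$$
Fourier inversion in $\tau$ then bounds these functions in $L^\infty_tL^2$. Altogether, $B\lesssim\varepsilon^{1/4}\delta$.

The field $b$ is regular up to order $8$, because $\iint\mu^3\langle\xi\rangle^{16}|\hat g|^2<\infty$ for fixed $\varepsilon$. Indeed, $|\tau|^{3/2}|\hat g|^2\lesssim\|\tau\hat{\bar u}\|_{L^2_{x_3}}^{3/2}\|\hat{\bar u}''\|_{L^2_{x_3}}^{1/2}$, and both $\|(\bar u_t,\bar u'')\|_{2,8}$ and $[\nabla_h\bar u]_{2,9}$ are finite.

**The bootstrap.** Put $W=U-\bar U$ and
$$Y(T)=\varepsilon^{-1/4}E_4(W)+\varepsilon^{1/4}F_2(W).$$
This is continuous, $Y(0)=0$, and $N_3(W)\lesssim Y$ by (6). While $Y$ is small, Proposition 6 gives $E_4(W)\lesssim\varepsilon^{1/4}\delta$.

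Together with (16), this yields $\|\sqrt\varepsilon\langle\Lambda\rangle^2u'\|_{2,0}\lesssim\varepsilon^{1/4}\delta$. Therefore
$$\Gamma^2\lesssim\varepsilon^{-1}\|\sqrt\varepsilon\langle\Lambda\rangle^2u'\|_{2,0}\,\|\sqrt\varepsilon u''\|_{2,2}\lesssim\varepsilon^{-1}\delta\,(Y+\delta).$$
Multiplying the estimate of Proposition 7 by $\sqrt\varepsilon$, we obtain
$$Y^2\lesssim\delta^2+\delta^{1/2}(Y+\delta)^{3/2}.$$
Thus $Y\lesssim\delta$. By continuity and the Appendix, the solution is global and the first estimate of Theorem 3 holds.

**The two-sided rate.** Theorem 2 with $s=3/4$ gives $\|U^\varepsilon-U^0\|\lesssim\varepsilon^{3/8}\delta$, and the upper bound follows. For the lower bound, $u$ vanishes on the wall, so
$$\|u_h^0(t)\|^2_{L^2(\partial\Omega)}\le2\|u-u^0\|\,\|(u-u^0)'\|\lesssim\varepsilon^{-1/4}\delta\,\|u-u^0\|.\qquad∎$$

The lower bound is not vacuous. For the datum $(e^{-|x|^2},0)$, the linearized solution with $\varepsilon=0$ is smooth and has $\partial_tu_h(0)=-\nabla_he^{-|x|^2}\not\equiv0$ on the wall. By the linearization argument of Section 6, the datum $\lambda(e^{-|x|^2},0)$ gives $u_h^0|_{\partial\Omega}\not\equiv0$ for all small $\lambda>0$.

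## Appendix: local existence for fixed $\varepsilon>0$

**Lemma 9.** Let $u_0$ be admissible and $Z^\alpha U_0\in H^1$ for all $\alpha$. Then (1), with (S) or (D), has a regular local solution. It continues as long as $E_4+F_2$ stays bounded.

*Proof.* Here constants may depend on $\varepsilon$, $T$ and $\|q\|_{L^\infty}$. Put $\|f\|_{(k)}=\|(f,\nabla f)\|_k$, which controls $[f]_k$. We iterate the map $\bar u\mapsto(q,u)$ defined by
$$q_t+\bar u\cdot\nabla q=-\operatorname{div}\bar u,\qquad e^qu_t-Lu=f:=-e^q\bar u\cdot\nabla\bar u-\nabla P(e^q).$$
The first equation is solved by characteristics. For $k\ge3$, (7) and Hardy's inequality give
$$\frac d{dt}\|q\|_{(k)}\lesssim\big(\|\nabla\bar u\|_{(k-1)}+[\bar u_3']_3\big)\|q\|_{(k)}+\|\nabla\bar u\|_{(k)}\big(1+\|q\|_{(k-1)}\big).\tag{18}$$

The operator $-L$ is the self-adjoint operator of the form $\|\nabla_\varepsilon u\|^2+\|\operatorname{div}u\|^2$ on admissible $H^1$ fields. Horizontal difference quotients and the equation show that its domain consists of the $H^2$ fields satisfying the wall condition. Testing with $u_t$, and using the method of continuity from the coefficient $1$ to $e^q$, solves the second equation in $L^2_tH^2\cap H^1_tL^2$.

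The flows of the $Z_j$ preserve the domain, so we may take difference quotients along them. For $|\alpha|\le k$,
$$\|[Z^\alpha,L]u\|\lesssim\|\nabla u\|_{(k-1)},\qquad\|[Z^\alpha,e^q]u_t\|\lesssim[e^q-1]_{\max(k,3)}\|u_t\|_{k-1}.$$
With $z_k=\|u_t\|_k^2+\|\nabla u\|^2_{(k)}$ and $z_{-1}=0$, this gives
$$\|u(t)\|_{(k)}^2+\int_0^tz_k\lesssim\|u_0\|_{(k)}^2+\int_0^t\Big(\|f\|_k^2+\big(1+[e^q-1]^2_{\max(k,3)}\big)z_{k-1}\Big).\tag{19}$$
Also $\|f\|_k\le C(\|(q,\bar u)\|_{(k-1)})\,\|(q,\bar u)\|_{(k)}$ for $k\ge3$.

For small $T$, (18) and (19) preserve a ball at level $k=3$, since the contributions of $\bar u$ carry a factor $\sqrt T$. On this ball the map contracts in $L^\infty_tH^1\cap L^2_tH^2$. Indeed, for differences $v$ of velocities and $r$ of densities,
$$\|v\cdot\nabla q\|_{H^1}\lesssim\|v\|_{H^2}\|q\|_{(3)},\qquad\|ru_t\|\lesssim\|r\|_{H^1}\|u_t\|_2,$$
and the transport estimate gives $\|r\|_{L^\infty_tH^1}\lesssim\sqrt T\|v\|_{L^2_tH^2}$.

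For $k\ge4$, the estimates are linear in the level-$k$ norms, with coefficients controlled at level $k-1$. Subdividing the time interval, we bound the iterates at every level on the same interval. So the limit is regular.

Finally, a bound on $E_4+F_2$ controls $\sup_t\|U\|_{(2)}$, $\int z_2$ and $[u_3']_{2,3}$ on bounded intervals. Then (18), (19) and Gronwall's lemma control level $3$, so the solution continues. ∎
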